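\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Db}{\overline{D}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\gb}{\overline{\gf}}
\newcommand{\la}{\lambda}
\newcommand{\nn}{\varnothing}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\se}{\diamondsuit}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}

\begin{document}

\title{A short proof of $X=K$ for symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimozono's $X=K$ theorem expresses the large rank one-dimensional
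sums of ``symmetric power'' Kirillov-Reshetikhin crystals in terms of
Kostka polynomials. We give a short proof, starting from the explicit
crystal graphs. A flag condition preserved by the lowering operators
shows that these sums are obtained from those of type $A$ by a fixed
linear transformation, and Pieri's rule identifies the transformation
at $t=1$. The grading is handled by an idea of Lecouvey, Okado, and
Shimozono. No virtual crystals, splitting maps, insertion algorithms,
diagram automorphisms, or branching rules for the symplectic and
orthogonal groups are used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{One-dimensional sums}
One-dimensional sums come from the path description of solvable
lattice models \cite{KMN92}. Let $\gf$ be an affine algebra and $\gb$
the simple Lie algebra left when the zero node is deleted. The
\textbf{one-dimensional sum} $X$ of a tensor product of
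Kirillov-Reshetikhin (KR) crystals counts its $\gb$-highest weight
vectors of a given weight, graded by coenergy. The $X=M$ conjecture of
\cite{HKOTT02,HKOTY99} equates it with a fermionic formula $M$.

This paper concerns the ``symmetric power'' KR crystals $B^s=B^{1,s}$.
For $\nu\in\Z_{\ge0}^m$ write $\Xb^\gf_{\nu,\la}(t)$ for the sum of
weight $\la$ attached to $B^\nu=B^{\nu_m}\otimes\dotsm\otimes
B^{\nu_1}$. In type $A_{n-1}^{(1)}$ we write $\Xb^A_{\nu,\la}(t)$. For
$n>m$ the latter is a cocharge Kostka polynomial and does not depend
on $n$ \cite{NY97}.

\subsection{Large rank and the $K$ formula}
Shimozono and Zabrocki \cite{SZ06} sorted the nonexceptional affine
families into four kinds $\se\in\{\nn,(1),(2),(1,1)\}$, according to
how the zero node is attached. They conjectured a formula $K$ for the
large rank limit in each kind. The families of kinds $(1)$ and $(2)$
are listed below, together with a constant $\xi$ used throughout.
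\begin{equation}\label{eq:families}
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c||c|c|}\hline
\se&\xi&\gb=B_n&\gb=C_n\\ \hline\hline
(1)&2&D_{n+1}^{(2)}&A_{2n}^{(2)}\\ \hline
(2)&1&A_{2n}^{(2)\dagger}&C_n^{(1)}\\ \hline
\end{array}
\end{equation}
Let $\Par^{(1)}$ consist of all partitions, and $\Par^{(2)}$ of those
whose rows have even length. Let $c^\tau_{\la\mu}$ be the
Littlewood-Richardson coefficient, and let $|w|$ be the sum of the
entries of a vector $w$.

\begin{theorem}[$X=K$ \cite{Sh05}]\label{th:main}
Let $\gf$ be an algebra of kind $\se$ in \eqref{eq:families}, with
$n>m$ and $n\ge3$. For every $\nu\in\Z_{\ge0}^m$ and every partition
$\la$ with at most $n$ parts,
\begin{equation}\label{eq:XK}
\Xb^\gf_{\nu,\la}(t^2)=t^{|\nu|-|\la|}\sum_\tau\Xb^A_{\nu,\tau}(t^2)
\sum_{\mu\in\Par^\se}c^\tau_{\la\mu}.
\end{equation}
\end{theorem}

The right side is the $K$ formula. It is independent of $n$, so the
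large rank limit exists and equals $K$. This is the main theorem of
\cite{Sh05}.

\subsection{Earlier proofs}
The proof in \cite{Sh05} embeds $B^\nu$ in a crystal of type
$A_{2n-1}^{(1)}$, splits the rows into boxes, and matches the
resulting map with a composite of insertion algorithms. Lecouvey
\cite{Le04} treated tensor powers of $B^1$ in kind $(2)$, and Lecouvey
and Shimozono \cite{LS07} settled kind $(1,1)$. The theorem can also
be reached through rigged configurations, by combining $X=M$
\cite{ScS06} with $M=K$ \cite{OSa11}. A refinement is given in
\cite{CKL24}.

The closest work is that of Lecouvey, Okado, and Shimozono
\cite{LOS12}, who proved $X=K$ for all nonspin KR crystals. Their
proof, as summarized and streamlined in \cite{LOS11}, uses the crystal
automorphism $\sigma$ induced by $i\mapsto n-i$. It has four steps.
\begin{enumerate}
\item[(i)] $\sigma$ is a bijection from the classical highest weight
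vectors onto certain $\mathfrak{gl}_n$-highest weight vectors in the
components of maximal size. This rests on splitting maps and the
insertion algorithms of types $B$, $C$, $D$; see \cite[\S2]{LOS11}.
\item[(ii)] $\sigma$ shifts the coenergy of highest weight vectors by
an explicit amount.
\item[(iii)] The vectors in (i) are counted by Littlewood's branching
rule from the symplectic and orthogonal groups to $GL_n$.
\item[(iv)] On the components of maximal size the coenergy is that of
type $A$.
\end{enumerate}

We borrow the plan of looking at the crystal from the other end of the
Dynkin diagram, which also appears in \cite{LS07}. Our Section
\ref{ss:grading} is the argument for (ii) in \cite[\S3]{LOS11},
rewritten without $\sigma$, and Lemma \ref{lem:A} is (iv) for rows.
The simplification is in (i) and (iii), where we use that the factors
are rows. Lemma \ref{lem:lower} acts on all rows at once and replaces
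splitting and insertion. We then need to know only that certain
multiplicities are independent of $\nu$. Their values follow from the
ungraded count, so no branching rule enters.

\subsection{Proof sketch}
Delete the arrows of colors $n-1$ and $n$. We show that each classical
highest weight vector $b$ is still connected to exactly one highest
weight vector $c$ of type $A$. The number $N_{\tau\la}$ of $b$ of
weight $\la$ attached to a given $c$ of weight $\tau$ depends only on
$\tau$ and $\la$, and the coenergies of $b$ and $c$ differ by
$(|\nu|-|\la|)/2$. Thus \eqref{eq:XK} holds with $N_{\tau\la}$ in
place of the inner sum. Setting $t=1$ and letting $\nu$ vary
determines $N_{\tau\la}$.

\subsection{Outline}
Section \ref{sec:crystals} collects the definitions. Section
\ref{sec:A} locates the type $A$ crystal inside $B^\nu$. Section
\ref{sec:hw} constructs the map $b\mapsto c$ and counts its fibers,
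and Section \ref{sec:proof} adds the grading. Section \ref{sec:end}
shows that the same proof covers kind $(1,1)$.

\section{Review of affine crystal graphs}
\label{sec:crystals}

Until Section \ref{sec:end}, $\gf$, $m$, and $n$ are fixed as in
Theorem \ref{th:main}.

\subsection{Crystals and tensor products}\label{ss:crystals}
We use four subsets of the node set $I=\{0,1,\dotsc,n\}$:
\begin{gather*}
J=\{1,\dotsc,n\},\qquad A=\{1,\dotsc,n-1\},\\
S=\{0,\dotsc,n-1\},\qquad S'=\{0,\dotsc,n-2\}.
\end{gather*}
For $T\subset I$, a \textbf{$T$-component} is a connected component
for the arrows with colors in $T$. A vertex is \textbf{$T$-highest} if
$\ve_i=0$ for all $i\in T$, and \textbf{$T$-lowest} if $\vp_i=0$ for
all $i\in T$.

Weights lie in $\Z^n$, and $\vp_i(b)-\ve_i(b)=\inner{h_i}{\wt(b)}$.
Here
\begin{equation}\label{eq:coroots}
\inner{h_0}{w}=-\xi w_1,\qquad
\inner{h_i}{w}=w_i-w_{i+1}\quad(i\in A),
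\end{equation}
and $\inner{h_n}{w}$ is $w_n$ or $2w_n$.

All our crystals are crystal bases of finite-dimensional integrable
$U_q'(\gf)$-modules. So for $T\ne I$, each $T$-component is the
crystal of an irreducible module of finite type \cite{Kas95}. In
particular it has a unique $T$-highest and a unique $T$-lowest vertex,
and the weight of the latter determines it up to isomorphism.

Tensor products follow the convention of \cite{Sh05}. On $b_2\otimes
b_1$, the operator $e_i$ acts on the left factor if
$\ve_i(b_2)>\vp_i(b_1)$, and $f_i$ does so if
$\ve_i(b_2)\ge\vp_i(b_1)$. Otherwise they act on the right factor.
Hence
\begin{align}
\ve_i(b_2\otimes b_1)=0&\iff \ve_i(b_1)=0\text{ and }
 \ve_i(b_2)\le\inner{h_i}{\wt(b_1)},\label{eq:high}\\
\vp_i(b_2\otimes b_1)=0&\iff \vp_i(b_2)=0\text{ and }
 \vp_i(b_1)\le-\inner{h_i}{\wt(b_2)}.\label{eq:low}
\end{align}

\subsection{Row KR crystals}\label{ss:rows}
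The following description is taken from \cite[\S\S2.6--2.7]{OSS03};
see also \cite{KKM94}. The crystal $B^s$ consists of weakly increasing
words $x$ in the alphabet
\[
1<\dotsb<n<0<\bar n<\dotsb<\bar1
\]
whose length $\ell(x)$ satisfies $s-\ell(x)\in\frac2\xi\Z_{\ge0}$. The
letter $0$ occurs at most once, and only if $\gb=B_n$. We allow $s=0$,
which gives the trivial crystal. Let $x_i$ and $\bar x_i$ count the
letters $i$ and $\bar i$ in $x$, so that $\wt(x)_i=x_i-\bar x_i$. The
arrows are as follows.
\begin{enumerate}
\item For $i\in A$, $f_i$ turns one $\overline{i+1}$ into $\bar i$ if
$\bar x_{i+1}>x_{i+1}$, and otherwise turns one $i$ into $i+1$.
\item If $\gb=C_n$, $f_n$ turns one $n$ into $\bar n$. If $\gb=B_n$,
it turns $0$ into $\bar n$ if $0$ is present, and otherwise turns one
$n$ into $0$.
\item $f_0$ performs the following step $2/\xi$ times: delete one
$\bar1$ if $\bar x_1>x_1$, and otherwise insert one $1$.
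\end{enumerate}
The operator is undefined if a needed letter is missing or the result
is too long. With $a_+=\max(a,0)$, these rules give, for $i\in A$,
\begin{equation}\label{eq:epsphi}
\ve_i(x)=\bar x_i+(x_{i+1}-\bar x_{i+1})_+,\qquad
\vp_i(x)=x_i+(\bar x_{i+1}-x_{i+1})_+,
\end{equation}
and at the two end nodes
\begin{align}
\ve_n(x)=0&\iff x\text{ contains neither $0$ nor $\bar n$},
 \label{eq:epsn}\\
\vp_0(x)=0&\iff \ell(x)=s\text{ and }\bar x_1\le x_1.\label{eq:phi0}
\end{align}
The $J$-highest vertices of $B^s$ are the words $1^r$ in $B^s$.

\subsection{Combinatorial $R$-matrix and local coenergy}
There is a unique crystal isomorphism $R:B^r\otimes B^s\to B^s\otimes
B^r$, and it sends $1^r\otimes1^s$ to $1^s\otimes1^r$. Write
$R(b_2\otimes b_1)=b_1'\otimes b_2'$. The \textbf{local coenergy}
$\Hb$ is the unique function on $B^r\otimes B^s$ that is constant on
$J$-components, vanishes at $1^r\otimes1^s$, and satisfies
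\begin{equation}\label{eq:H}
\Hb(e_0(b_2\otimes b_1))-\Hb(b_2\otimes b_1)=
\begin{cases}
1/\xi&\text{if $e_0$ acts on $b_2$ and on $b_1'$,}\\
-1/\xi&\text{if $e_0$ acts on $b_1$ and on $b_2'$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For existence see \cite{KMN92}. The normalization is that of
\cite{Sh05}.

\subsection{The $X$ formula}
Let $b=b_m\otimes\dotsm\otimes b_1\in B^\nu$. Move the $j$-th factor
to the right by $R$-matrices, and call it $b_j^{(i)}$ when it reaches
position $i$. That is, $b_j^{(j)}=b_j$, and $b_j^{(i)}$ is the right
factor of $R(b_j^{(i+1)}\otimes b_i)$. The \textbf{intrinsic coenergy}
\cite{HKOTT02} is
\begin{equation}\label{eq:D}
\Db(b)=\sum_{1\le i<j\le m}\Hb(b_j^{(i+1)}\otimes b_i)
+\sum_{j=1}^m\frac{\nu_j-\ell(b_j^{(1)})}2 .
\end{equation}
Let $P(\nu)$ be the set of $J$-highest vertices of $B^\nu$, and
$P(\nu,\la)$ the subset of weight $\la$. Then
\[
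\Xb^\gf_{\nu,\la}(t)=\sum_{b\in P(\nu,\la)}t^{\Db(b)}.
\]

\section{Type $A$ crystal graphs}
\label{sec:A}

The KR crystal $B_A^s$ of type $A_{n-1}^{(1)}$ consists of the weakly
increasing words of length $s$ in $1,\dotsc,n$. For $i\in A$ the
operator $f_i$ turns one $i$ into $i+1$, and $f_0$ turns one $n$ into
$1$. The definitions of the last two subsections, with $\xi=1$ and $A$
in place of $J$, give $R_A$, $\Hb_A$, $\Db_A$, $P_A(\nu)$,
$P_A(\nu,\tau)$, and $\Xb^A_{\nu,\tau}$. The size of $P_A(\nu,\tau)$
is a Kostka number, so that
\begin{equation}\label{eq:Kostka}
\sum_{\nu\in\Z_{\ge0}^m}|P_A(\nu,\tau)|\,y^\nu=s_\tau(y_1,\dotsc,y_m).
\end{equation}

We regard $B_A^\nu$ as a subset of $B^\nu$ and call its elements
\textbf{plain}. They are the vertices with $|\wt(b)|=|\nu|$. The
inclusion respects the $A$-arrows, but not the $0$-arrows. In $B^\nu$,
a plain vertex has $\ve_n=\vp_0=0$ by \eqref{eq:epsn} and
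\eqref{eq:phi0}. In particular $P_A(\nu)\subset P(\nu)$.

\begin{lemma}\label{lem:A}
On $B_A^r\otimes B_A^s$ we have $R=R_A$ and $\Hb=\Hb_A$.
\end{lemma}
\begin{proof}
Since $R$ preserves weights, it restricts to an isomorphism of
$A$-crystals $B_A^r\otimes B_A^s\to B_A^s\otimes B_A^r$. The
$A$-highest vertices of $B_A^r\otimes B_A^s$ are
\[
v_k=1^{r-k}2^k\otimes1^s\qquad(0\le k\le\min(r,s)).
\]
Their weights are distinct, so there is only one such isomorphism, and
$R=R_A$.

It remains to show that both local coenergies equal $k$ at $v_k$. One
computation serves for both. Let $(p,p')=(\bar1,\bar2)$ for $\gf$, and
$(p,p')=(n,n)$ for type $A$. Put
\[
u=f_1^{r+s-k}v_0=1^k2^{r-k}\otimes2^s,\qquad\text{so that}\qquad
R(u)=1^k2^{s-k}\otimes2^r .
\]
The local coenergy of $u$ is $0$. Both right factors have $\vp_0=0$,
so $e_0^{\xi k}$ acts only on the left factors of $u$ and $R(u)$. By
\eqref{eq:H}, the vertex $e_0^{\xi k}u=2^{r-k}p^k\otimes2^s$ has local
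coenergy $k$. Applying $e_1$ to it as often as possible gives
$1^{r-k}(p')^k\otimes1^s$. The arrows of colors at least $2$ ignore
the letter $1$ and connect $(p')^k$ to $2^k$. So $v_k$ has local
coenergy $k$ as well.
\end{proof}

\section{Highest weight vectors}
\label{sec:hw}

\subsection{Horizontal strips}
The next lemma is the usual Pieri rule for the classical groups. For
related descriptions by oscillating horizontal strips see
\cite{CKL24}.

\begin{lemma}\label{lem:Pieri}
Let $b'$ be $J$-highest, with weight a partition $\la$ such that
$\la_n=0$. For $x\in B^s$ put $\kappa_i=\la_i-\bar x_i$ and
$\rho_i=\kappa_i+x_i$. Then $x\otimes b'$, which has weight $\rho$, is
$J$-highest if and only if $x$ has no letter $0$, both $\kappa$ and
$\rho$ are partitions, and $\la/\kappa$ and $\rho/\kappa$ are
horizontal strips.
\end{lemma}
\begin{proof}
Apply \eqref{eq:high}. By \eqref{eq:epsn}, the condition at $n$ says
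that $x$ has no $0$ and $\kappa_n=0$. By \eqref{eq:epsphi}, the
condition at $i\in A$ says that $\kappa_i\ge\la_{i+1}$ and
$\kappa_i\ge\rho_{i+1}$. Since $\kappa_i\le\la_i$ and
$\kappa_i\le\rho_i$ always hold, these are the interlacing conditions
for the two strips.
\end{proof}

Let $b\in P(\nu)$. By induction on $j$, the weight of
$b_j\otimes\dotsm\otimes b_1$ is a partition with at most $j$ parts.
As $m<n$, Lemma \ref{lem:Pieri} then shows that $b$ satisfies the
\textbf{flag condition}:
\begin{equation}\label{eq:flag}
\text{for each $j$, the word $b_j$ contains no $0$, no $n$, and no
$\bar i$ with $i\ge j$.}
\end{equation}

\begin{prop}\label{pp:count}
With $y=(y_1,\dotsc,y_m)$,
\[
\sum_{\nu\in\Z_{\ge0}^m}|P(\nu,\la)|\,y^\nu
=s_\la(y)\sum_{\mu\in\Par^\se}s_\mu(y).
\]
\end{prop}
\begin{proof}
Let $z=(z_1,z_2,\dotsc)$ be further variables. Put $F_0=1$ and
\[
F_j(z)=\sum_{\nu\in\Z_{\ge0}^j}\sum_{b\in P(\nu)}y^\nu s_{\wt(b)}(z)
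\qquad(1\le j\le m).
\]
In Lemma \ref{lem:Pieri} the two strips determine $x$, their total
size is $\ell(x)$, and $x$ lies in $B^s$ exactly when
$s\in\ell(x)+\frac2\xi\Z_{\ge0}$. Summing over horizontal strips, we
have \cite[I.5]{Mac95}
\[
\sum_\kappa y_j^{|\la/\kappa|}s_\kappa(z)=s_\la(y_j,z),\qquad
\sum_\rho y_j^{|\rho/\kappa|}s_\rho(z)
=\frac{s_\kappa(z)}{\prod_k(1-y_jz_k)}.
\]
Therefore $F_j(z)=F_{j-1}(y_j,z)\,(1-y_j^{2/\xi})^{-1}
\prod_k(1-y_jz_k)^{-1}$, and so
\[
F_m(z)=\prod_j\frac1{1-y_j^{2/\xi}}\ \prod_{i<j}\frac1{1-y_iy_j}\
\prod_{j,k}\frac1{1-y_jz_k}.
\]
By the identities of Schur and Littlewood \cite[I.5, Examples 4 and
5]{Mac95}, the first two products multiply to
$\sum_{\mu\in\Par^\se}s_\mu(y)$. By Cauchy's identity the third is
$\sum_\la s_\la(y)s_\la(z)$. Take the coefficient of $s_\la(z)$.
\end{proof}

\subsection{Lowering into type $A$}
The key point is that a $J$-highest vertex can only have barred
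letters of small index, lowering keeps them small, and a lowest vertex
can only have barred letters of large index.

\begin{lemma}\label{lem:lower}
The $S'$-component of each $b\in P(\nu)$ contains an element of
$P_A(\nu)$.
\end{lemma}
\begin{proof}
For $i\in S'$, the operator $f_i$ never creates $0$ or $n$, and it
creates a barred letter only by turning $\overline{i+1}$ into $\bar
i$. So it preserves \eqref{eq:flag}. Applying these operators to $b$
as long as possible, we reach an $S'$-lowest vertex
$a=a_m\otimes\dotsm\otimes a_1$ that satisfies \eqref{eq:flag}.

We show by descending induction on $j$ that $a_j$ is plain and all its
letters are at least $j$. Let $w$ be the weight of
$a_m\otimes\dotsm\otimes a_{j+1}$, with $w=0$ if $j=m$. By induction
$w_1=\dotsb=w_j=0$. Hence $\inner{h_i}{w}=0$ for $0\le i<j$, and these
$i$ lie in $S'$ because $j\le m<n$. Write $x=a_j$. By \eqref{eq:low},
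$\vp_i(x)=0$ for $0\le i<j$. By \eqref{eq:epsphi} and \eqref{eq:phi0}
this means
\[
\ell(x)=\nu_j,\qquad x_i=0\quad(1\le i<j),\qquad
\bar x_i\le x_i\quad(1\le i\le j).
\]
So $x$ has full length and contains neither $i$ nor $\bar i$ for $1\le
i<j$. The other barred letters and $0$ are excluded by
\eqref{eq:flag}. This completes the induction.

Thus $a$ is plain and has no letter $n$. Apply $e_1,\dotsc,e_{n-2}$ to
$a$ as long as possible. The result is still plain with no letter $n$,
so it also has $\ve_{n-1}=0$ and lies in $P_A(\nu)$.
\end{proof}

\subsection{The fibers}
For $c\in P_A(\nu)$, let $\Gamma(c)$ be the set of $A$-highest
vertices in the $S'$-component of $c$ in $B^\nu$.

\begin{prop}\label{pp:fibers}
$P(\nu)$ is the disjoint union of the sets $\Gamma(c)$ for $c\in
P_A(\nu)$. If $c$ has weight $\tau$, then $\Gamma(c)$ has exactly
$\sum_{\mu\in\Par^\se}c^\tau_{\la\mu}$ elements of weight $\la$.
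\end{prop}
\begin{proof}
By \eqref{eq:flag}, $c$ contains none of the letters $n,0,\bar n$. The
$S'$-arrows neither create nor destroy these letters, so $\ve_n=0$ on
$\Gamma(c)$. Hence $\Gamma(c)\subset P(\nu)$. By Lemma \ref{lem:lower}
the sets $\Gamma(c)$ cover $P(\nu)$.

The $A$-lowest vertex in the $A$-component of $c$ is plain, so it has
$\vp_0=0$. It is therefore the $S$-lowest vertex in the $S$-component
of $c$, and its weight is $(\tau_n,\dotsc,\tau_1)$. Thus $c$ can be
recovered from its $S$-component: take the $S$-lowest vertex, then the
$A$-highest vertex in its $A$-component. Since $S'\subset S$, the sets
$\Gamma(c)$ are disjoint.

Now let $c'\in P_A(\nu',\tau)$ for any $\nu'\in\Z_{\ge0}^m$. The
$S$-components of $c$ and $c'$ have the same lowest weight, so they
are isomorphic. The isomorphism sends $c$ to $c'$ by the previous
paragraph, and it preserves weights by \eqref{eq:coroots}. The
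definition of $\Gamma$ involves only colors in $S$, so $\Gamma(c)$ is
carried onto $\Gamma(c')$. Hence the number $N_{\tau\la}$ of elements
of weight $\la$ in $\Gamma(c)$ depends only on $\tau$ and $\la$.

We conclude that $|P(\nu,\la)|=\sum_\tau|P_A(\nu,\tau)|\,N_{\tau\la}$
for all $\nu$, where $\tau$ runs over the partitions with at most $m$
parts. Multiply by $y^\nu$ and sum over $\nu$. Proposition
\ref{pp:count} and \eqref{eq:Kostka} give
\[
s_\la(y)\sum_{\mu\in\Par^\se}s_\mu(y)=\sum_\tau N_{\tau\la}\,s_\tau(y).
\]
These $s_\tau(y)$ are linearly independent, so
$N_{\tau\la}=\sum_{\mu\in\Par^\se}c^\tau_{\la\mu}$.
\end{proof}

\begin{example}\label{ex:run}
We use the running example of \cite{Sh05}. Let $\gf=D_{n+1}^{(2)}$ and
$\nu=(1^7)$, omit tensor signs, and write $\nn$ for the empty word.
Applying operators in the order listed,
\[
b=\bar2\,1\,\nn\,\bar1\,2\,1\,1
\xrightarrow{\ f_1^2,\ f_0^4\ }1\,2\,1\,\nn\,2\,1\,1
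\xrightarrow{\ f_1^2,\ f_2^4,\ f_1^2,\ f_0\ }3\,3\,2\,1\,3\,2\,3 .
\]
The last vertex is plain, and $e_1,e_2^3,e_1^2$ raise it to
$c=1\,3\,2\,1\,2\,1\,1$. So $b\in\Gamma(c)$, with $\la=(2)$ and
$\tau=(4,2,1)$.
\end{example}

\section{The proof of $X=K$}
\label{sec:proof}

\subsection{Grading}\label{ss:grading}
Following \cite[\S3]{LOS11}, we correct $\Hb$ by a term that
telescopes in \eqref{eq:D}.

\begin{prop}\label{pp:stat}
If $b\in\Gamma(c)$ has weight $\la$, then
$2\Db(b)=|\nu|-|\la|+2\Db_A(c)$.
\end{prop}
\begin{proof}
For $x\in B^s$ let $d(x)=(s-|\wt(x)|)/2$. The $A$-arrows preserve $d$,
and $e_0$ increases it by $1/\xi$. With $R(b_2\otimes b_1)=b_1'\otimes
b_2'$, define
\[
\Ht(b_2\otimes b_1)=\Hb(b_2\otimes b_1)+d(b_2')-d(b_2).
\]
The $A$-arrows preserve each of the three terms. By \eqref{eq:H},
their changes under $e_0$, in units of $1/\xi$, are as follows.
\[
\renewcommand{\arraystretch}{1.3}
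\begin{array}{|c||c|c|c|}\hline
e_0\text{ acts on}&\Hb&d(b_2')&d(b_2)\\ \hline\hline
b_2\text{ and }b_1'&1&0&1\\
b_1\text{ and }b_2'&-1&1&0\\
b_2\text{ and }b_2'&0&1&1\\
b_1\text{ and }b_1'&0&0&0\\ \hline
\end{array}
\]
So $\Ht$ is constant on $S$-components.

For any $b\in B^\nu$ put $E(b)=\sum_{i<j}\Ht(b_j^{(i+1)}\otimes b_i)$.
Each pair $b_j^{(i+1)}\otimes b_i$ consists of two adjacent factors in
the image of $b$ under a crystal isomorphism. An operator $e_k$
applied to $b$ either fixes this pair or acts on it as $e_k$. Hence
$E$ is also constant on $S$-components. For fixed $j$ the corrections
$d(b_j^{(i)})-d(b_j^{(i+1)})$ telescope, giving
\begin{equation}\label{eq:E}
E(b)=\sum_{i<j}\Hb(b_j^{(i+1)}\otimes b_i)
+\sum_j d(b_j^{(1)})-\sum_jd(b_j).
\end{equation}

Now let $b\in\Gamma(c)$ have weight $\la$. Then $b$ is $J$-highest, so
$b_j^{(1)}$ is the rightmost factor of a $J$-highest vertex. By
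\eqref{eq:high} it is a word $1^r$, and hence
$d(b_j^{(1)})=(\nu_j-\ell(b_j^{(1)}))/2$. Comparing \eqref{eq:E} with
\eqref{eq:D},
\[
E(b)=\Db(b)-(|\nu|-|\la|)/2 .
\]
On the other hand $c$ is plain and $d$ vanishes on plain words, so
$E(c)=\Db_A(c)$ by Lemma \ref{lem:A}. Finally $E(b)=E(c)$, because $b$
and $c$ lie in the same $S$-component.
\end{proof}

In Example \ref{ex:run} one has $\Db(b)=25/2$ and $\Db_A(c)=10$, in
agreement with $25=7-2+2\cdot10$.

\subsection{Proof of Theorem \ref{th:main}}
By Propositions \ref{pp:fibers} and \ref{pp:stat},
\[
\Xb^\gf_{\nu,\la}(t^2)
=\sum_\tau\sum_{c\in P_A(\nu,\tau)}t^{|\nu|-|\la|+2\Db_A(c)}
\sum_{\mu\in\Par^\se}c^\tau_{\la\mu},
\]
which is \eqref{eq:XK}.\qed

\section{The remaining kind}
\label{sec:end}

Kind $(1,1)$ lies outside the methods of \cite{Sh05}, and is not part
of Theorem \ref{th:main}. Our argument applies to it with small
changes. Let $\Par^{(1,1)}$ consist of the partitions whose columns
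have even length.

\begin{theorem}[\cite{LS07}]
Let $\gf$ be $B_n^{(1)}$, $A_{2n-1}^{(2)}$, or $D_n^{(1)}$, with
$n\ge\max(m+2,4)$. Then \eqref{eq:XK} holds with $\se=(1,1)$.
\end{theorem}
\begin{proof}
Here $\xi=1$, the words in $B^s$ have length exactly $s$, and $f_0$
turns one $\bar2$ into $1$ if $\bar x_2>x_2$ and otherwise turns one
$\bar1$ into $2$ \cite[\S2.7]{OSS03}. Thus
\[
\vp_0(x)=\bar x_1+(\bar x_2-x_2)_+,\qquad\inner{h_0}{w}=-w_1-w_2 .
\]
It is still true that $f_0$ preserves \eqref{eq:flag} and is undefined
on plain vertices, that $e_0$ increases $d$ by $1/\xi$, and that the
values $\inner{h_i}{w}$ for $i\in S$ determine $w$. For the first two
families only three changes are needed.
\begin{enumerate}
\item In Lemma \ref{lem:A}, use $u=1^k3^{r-k}\otimes3^s$ for $\gf$. It
lies in the $A$-component of $v_0$, and $R(u)=1^k3^{s-k}\otimes3^r$.
As before, $e_0^ku=3^{r-k}\bar2^k\otimes3^s$ has local coenergy $k$.
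Applying first $e_2$ and then $e_1$ as often as possible gives
$1^{r-k}\bar3^k\otimes1^s$, which is $J$-connected to $v_k$.
\item In Proposition \ref{pp:count} the factors $(1-y_j^{2/\xi})^{-1}$
are absent, and one uses Littlewood's identity
$\prod_{i<j}(1-y_iy_j)^{-1}=\sum_{\mu\in\Par^{(1,1)}}s_\mu(y)$.
\item In Lemma \ref{lem:lower}, prove instead that $a_j$ is plain with
all letters at least $j+1$. Now $w_1=\dotsb=w_{j+1}=0$ and $j\le n-2$,
so $\vp_i(x)=0$ for $0\le i\le j$. This gives $x_i=\bar x_i=0$ for
$1\le i\le j$, and \eqref{eq:flag} finishes the step.
\end{enumerate}

For $D_n^{(1)}$ there is no letter $0$, and no word contains both $n$
and $\bar n$. Equation \eqref{eq:epsphi} is unchanged, while
$\ve_n(x)=\bar x_{n-1}+\bar x_n$, $\vp_n(x)=x_{n-1}+x_n$, and
$\inner{h_n}{w}=w_{n-1}+w_n$. Lemma \ref{lem:Pieri} is applied only
when $\la_{n-1}=0$. In that case the condition at $n$ reads
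$\kappa_{n-1}=\kappa_n=0$, and the lemma remains true. On vertices
without $n$ and $\bar n$ we have $\ve_n=\ve_{n-1}$, so the inclusion
$\Gamma(c)\subset P(\nu)$ also remains true. The rest is the same as
for the other two families.
\end{proof}

\end{document}
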